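\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\title{Suppression Law and Exact Velocity Tails in a Shell Model of Two-dimensional Polymer Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymers weaken the large-scale motion of two-dimensional turbulence and make its fluctuations super-Gaussian. The SabraP shell model shows both effects in simulations. We prove both for the model with finitely many shells and Gaussian forcing, when one forced shell has weak friction $\gamma$. Its mean amplitude obeys an explicit bound in which $\gamma$ is replaced by $\gamma+\lambda^2\nu_p$, where $\nu_p$ is the polymer viscosity and $\lambda$ is a known constant. For long relaxation times we find the exact logarithmic asymptotics of its tail, uniformly in $\gamma$. The tail is a stretched exponential with exponent $3/2$, whose coefficient is independent of concentration, relaxation time and viscosity. It crosses over to the Newtonian Gaussian at velocities of order $\gamma^{-2}$.
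\end{abstract}
\maketitle

A small amount of polymer has two marked effects on two-dimensional turbulence. The large scales lose much of their energy, and the probability distribution function (pdf) of the velocity develops heavy tails \cite{AK,BCM}; see also \cite{GPP}. Benzi, Horesh and Procaccia \cite{BHP} found both effects in simulations of the SabraP shell model \cite{BDGP}. With Gaussian forcing they fitted stretched exponential tails with exponents $2\pm0.15$ without polymers and $1.59\pm0.2$ with them. Their energy balance, like that of \cite{BCM}, explains the sign of the suppression but leaves the polymer dissipation undetermined. Their argument for the tails gives no exponent. Later studies of polymer shell models are numerical (e.g.\ \cite{RV}), and a recent theory of coherent vortices applies below the coil-stretch transition \cite{vort}. On the rigorous side, Refs.~\cite{BL,BBCL} construct stationary states with polynomial moments for Newtonian models in which an instability drains the undamped modes. In this Letter we prove a quantitative suppression law for the SabraP model and determine the tail of the pdf, with its exponent and its coefficient. The back reaction and the finite extensibility of the polymers are kept in full.

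The model has complex amplitudes $u_n$, $B_n$ on shells $k_n=2^n$, $0\le n\le N$, with any $N\ge4$:
\begin{align}
du_n&=[G_n(u)-\nu_pR\,G_n(B)-\gamma_nu_n]\,dt+\sigma(\delta_{nm}+\delta_{nm'})\,dW_n,\nonumber\\
\dot B&=A(u)B-RB,\qquad R=P/\tau,\quad P=(1-Q)^{-1},\quad Q=|B|^2 .\label{model}
\end{align}
The real and imaginary parts of the $W_n$ are independent standard Brownian motions, and
\begin{align}
G_n(u)&=i\big[k_nu_{n+2}u^*_{n+1}+bk_{n-1}u^*_{n-1}u_{n+1}+(1+b)k_{n-2}u_{n-1}u_{n-2}\big],\nonumber\\
[A(u)B]_n&=\tfrac i3\big[(1+2b)k_n(u^*_{n+1}B_{n+2}-u_{n+2}B^*_{n+1})
+(2+b)k_{n-1}(u^*_{n-1}B_{n+1}-u_{n+1}B^*_{n-1})\nonumber\\
&\qquad+(1-b)k_{n-2}(u_{n-1}B_{n-2}-u_{n-2}B_{n-1})\big].\label{GA}
\end{align}
These are the equations of \cite{BHP} with no diffusion of $B$. We take $-2<b<-1-2^{-2/3}$, in the two-dimensional regime \cite{GLPP}. Setting $\nu_p=0$ gives the Sabra model \cite{Sabra}.

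The forced shells are $m$ and a neighbor $m'=m\pm1$, where $m=0$ or $2\le m\le N-2$. The coefficients $\gamma_n$, $n\ne m$, are arbitrary positive numbers. The friction $\gamma\equiv\gamma_m$ ranges over $[0,\bar\gamma]$, for a fixed $\bar\gamma<\gamma_{m'}$. Constants $c,C>0$ may change from line to line but \emph{never depend on} $\gamma$. The set $B=0$ is invariant and carries the Newtonian flow, so our state space is $0<Q<1$. Brackets denote stationary averages, a dot is the real scalar product, $e_n$ is the unit vector of shell $n$, and $u^\perp=u-u_me_m$.

Since $u\cdot G(u)=0$ and $u\cdot G(B)=B\cdot A(u)B$, the energy $E=\frac12|u|^2+\frac{\nu_p}{2\tau}\ln P$ satisfies
\begin{equation}
dE=\Big[2\sigma^2-\sum_n\gamma_n|u_n|^2-\nu_pR^2Q\Big]dt+\sigma(u_m\cdot dW_m+u_{m'}\cdot dW_{m'}).\label{energy}
\end{equation}
The stretching rate $s=B\cdot A(u)B/Q$ obeys $|s|\le C|u|$ and $\dot Q=2(s-R)Q$. As $R\le2/\tau$ for $Q\le1/2$, this gives
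\begin{equation}
\int_0^tRQ\le\frac12+C\int_0^t|u|,\qquad
\frac{Q(0)}{Q(t)}\le2\exp\Big[C\int_0^t(1+|u|)\Big].\label{apriori}
\end{equation}
By Eqs.~(\ref{energy}) and (\ref{apriori}), solutions stay in the state space for all time, whatever the signs of the $\gamma_n$.

Both effects are governed by the single-shell flow $u=ae_m$, for which $G(u)=0$. The nonlinear terms are invariant under phase rotations with $\phi_{n+2}=\phi_{n+1}+\phi_n$, so it suffices to take $a=1$. The matrix $A(e_m)$ and the linearization $J=G'(e_m)$ involve only the shells $m-2,m-1,m+1,m+2$. After conjugating the first of these amplitudes, both are complex tridiagonal matrices with zero diagonal. Their squared eigenvalues are $k_m^2x$, where
\begin{equation}
x^2-(p_1+p_2+p_3)x+p_1p_3=0\label{char}
\end{equation}
and the $k_m^2p_j$ are the products of opposite off-diagonal entries:
\begin{align}
J:&\quad p_1=\frac b{16},\quad p_2=-\frac{1+b}4,\quad p_3=-b(1+b);\nonumber\\
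A(e_m):&\quad p_1=\frac{(1+2b)(2+b)}{144},\quad p_2=-\frac{(1+2b)(1-b)}{36},\quad p_3=\frac{(2+b)(1-b)}9 .\label{pj}
\end{align}
For $J$ we have $p_1,p_3<0$ and $\sqrt{|p_3|}-\sqrt{|p_1|}>\sqrt{p_2}$, so the roots are negative and distinct. Thus $e^{tJ}$ is bounded, and the flow is hydrodynamically stable. For $A(e_m)$ we have $p_1p_3<0$, so there is one imaginary pair of eigenvalues and one real pair $\pm\lambda$. This defines $\lambda>0$. For $m=0$ only $p_3$ is present, and $\lambda=\frac13\sqrt{(2+b)(1-b)}$. In all cases the flow stretches $B$ at the rate $\lambda|a|$ in a plane of real dimension two. We write $B=(\zeta,\eta)$, with $\zeta$ in this plane and $\eta$ in the complementary invariant subspace.

The suppression of the large scales takes the following form.

\stm{Theorem 1} \emph{For every $\delta>0$ there is a constant $C_\delta$, independent of $\gamma\in[0,\bar\gamma]$ and $\nu_p\in(0,1]$, such that every stationary state of finite mean energy satisfies}
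\begin{equation}
\av{|u_m|}\le(1+\delta)\sqrt{\frac{2\sigma^2}{\gamma+\lambda^2\nu_p}}+C_\delta .\label{supp}
\end{equation}

Theorem 2 below shows that this state exists and is unique for large $\tau$. To compare with the Newtonian fluid, take $m=0$. The term $G(u)$ conserves $\sum_n(w-w^n)|u_n|^2$, where $w=-1/(1+b)>1$. Stationarity of $\ln P$ gives $\av{R^2Q}=\av{sRQ}$, hence $\av{R^2Q}\le C\av{|u|^2}$. The balance of the conserved quantity then gives
\begin{equation}
\gamma\av{|u_0|^2}+C\nu_p\av{|u|^2}\ge\sigma^2 .\label{newt}
\end{equation}
So the root mean square velocity is at least of the order of the first term in Eq.~(\ref{supp}). For $\nu_p=0$ and $\gamma=\min_n\gamma_n>0$, Eq.~(\ref{energy}) also gives $\av{|u|^4}\le6\sigma^4/\gamma^2$. H\"older's inequality then yields $\av{|u_0|}\ge\sigma/\sqrt{6\gamma}$. The Newtonian amplitude therefore diverges as $\gamma\to0$, while any concentration of polymer keeps it bounded.

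To prove Eq.~(\ref{supp}) we must show that the polymers cannot avoid the stretching plane, although the noise does not act on them. In terms of $y=\sqrt PB$ the model is polynomial. The polymer force is $-(\nu_p/\tau)G(y)$, and
\begin{equation}
\dot y=A(u)y+(y\cdot A(u)y)\,y-(1+|y|^2)^2y/\tau .\label{y}
\end{equation}
After the substitution $y=\beta\hat y$ the equations are polynomial in $\beta\in[0,1]$ as well. We call the case $\beta=1/\tau=0$ the \emph{passive system}. It is the Sabra model together with $\dot B=A(u)B$. For it we put $R=\nu_p=0$, allow all $Q>0$, and use linearity to normalize $|y|=|B|=1$ at any starting time. The next two lemmas apply to both systems, uniformly for $\nu_p\ge0$ and real $\gamma_n$ in bounded sets.

\stm{Lemma 1} \emph{(a) There are constants $H_0,M$ with the following property. For $H\ge H_0+|u(0)|+|y(0)|$ there is a stopping time $t_1\le H^{-2}$ up to which $|u-u(0)|\le1$ and $\frac12\le|B|/|B(0)|\le2$. Outside an event of probability at most $e^{-H}$, $t_1$ is deterministic and $(u,B/|B(0)|)$ at time $t_1$ has a density bounded by $H^M$.}

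\emph{(b) For fixed $t>0$ the transition density of $(u,\hat y)$ has a positive lower bound on compact subsets of $\{\hat y\ne0\}$, uniformly in $\beta$.}

\medskip
We first show that the real Lie algebra $\mathfrak g$ generated by the matrices $A(u)$ contains $\mathfrak{sl}(N+1,\mathbb C)$. Let $E_{jl}$ be the elementary matrices, and put
\[
X_j(z)=(2+b)zE_{j,j+1}+(1-b)z^*E_{j+1,j},\qquad Y_j(z)=(1+2b)zE_{j,j+2}-(1-b)z^*E_{j+2,j}.
\]
By Eq.~(\ref{GA}), $3A(ae_n)$ is the sum of $k_nX_{n+1}(ia^*)$, $k_{n-1}Y_{n-1}(ia^*)$ and a coupling of the shells $n-2,n-1$. Terms involving absent shells are omitted. In particular $X_1\in\mathfrak g$.

If $X_j\in\mathfrak g$, then $[X_j(1),X_j(i)]$ is a nonzero multiple of $i(E_{jj}-E_{j+1,j+1})$. Exponentiating, we see that $\mathfrak g$ is invariant under the change of sign of $(B_j,B_{j+1})$, which we call flip $j$. So $\mathfrak g$ contains the even and odd parts of each of its elements. For $n\ge2$, flip $n-1$ isolates $X_{n+1}$ from $A(ae_n)$. Flip $3$ isolates $X_2$ from $A(ae_1)$. We obtain $X_3$, then $X_2$, and then all $X_j$. Flip $n$ now isolates $Y_{n-1}$. Finally,
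\[
[X_1(z),X_2(1)]=(2+b)^2zE_{13}-(1-b)^2z^*E_{31}
\]
is not proportional to $Y_1(z)$, because $1+2b<0$. Hence $zE_{13},zE_{31}\in\mathfrak g$ for all complex $z$. Brackets with the $X_j$ and $Y_0$ give all $zE_{1l}$ and $zE_{l1}$, $l\ne1$, and these generate $\mathfrak{sl}(N+1,\mathbb C)$.

Next we check H\"ormander's parabolic condition. Two brackets of the drift with a constant vector $v$ in $u$-space give the constant vector $2G(v)$. Starting from the forced shells, the identity
\begin{equation}
G(ae_n+a'e_{n+1})=i(1+b)k_naa'e_{n+2}+ik_{n-1}a^*a'e_{n-1}\label{spread}
\end{equation}
therefore produces every direction in $u$-space. One more bracket with the drift, and brackets among the resulting fields, give for each $X\in\mathfrak g$ a field with $\hat y$-component $X\hat y+\beta^2(\hat y\cdot X\hat y)\hat y$. Its $u$-component is affine in $u$. The vectors $X\hat y$ span the $\hat y$-space, and the map $\xi\mapsto\xi+\beta^2(\hat y\cdot\xi)\hat y$ shortens no vector. So the condition holds for $\hat y\ne0$. For $|\hat y|\ge1$, a fixed finite list of brackets $\mathcal Y$ satisfies $\sum(\mathcal Y\cdot\xi)^2\ge c(1+|u|)^{-2}|\xi|^2$.

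We now use the bound of Kusuoka and Stroock \cite{KS}. Suppose that the vector fields of a diffusion are bounded with all their derivatives, and that the brackets up to a given length satisfy $\sum(\mathcal Y\cdot\xi)^2\ge\epsilon|\xi|^2$ at the starting point, with $\epsilon\le1$. Then the density at time one is at most $C\epsilon^{-C}$, where $C$ depends only on the dimension, the length and the bounds.

Take $\beta=\min(1,|y(0)|)$ and stop on leaving the ball of radius $1/4$ about $(u(0),\hat y(0))$. Cut off the drift outside this ball. Its derivatives are then bounded by a fixed power of $H$. In a time unit $H^{-k}$, with $k$ large and fixed, they are bounded independently of $H$, and $\epsilon\ge H^{-C}$. The probability of leaving the ball within one time unit is at most $e^{-H}$. The change of variables from $\hat y$ to $B/|B(0)|$ costs another power of $H$. This proves (a).

For (b) we use the scaling method of control theory \cite{GHM}. Short pulses of the force translate $u$ along the forced shells. Translating by $\kappa v$, waiting a time $\kappa^{-2}$ and translating back gives, as $\kappa\to\infty$, the translation by $G(v)$. By Eq.~(\ref{spread}) all translations of $u$ can be approximated. Translating by $\kappa ae_n$ and waiting a time $1/\kappa$ moves $B$ along the flow of $A(ae_n)$, and the resulting change of $u$ can be undone. By Chow's theorem these flows connect all nonzero $\hat y$. Thus any state can be steered arbitrarily close to any other in arbitrarily short time, and the same holds with time reversed.

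The density is smooth. By the strong maximum principle \cite{SV}, its zeros propagate backwards along controlled paths. If it vanished at one point it would therefore vanish everywhere, which is impossible. The local hypoelliptic estimates are uniform in the parameters, so the density is continuous in them, and compactness gives (b).

The second lemma measures the stretching. Define $Z=Be^{\varphi}$ with $\varphi=\int_0^tR$. Then $\dot Z=A(u)Z$ and $\ln(|Z(T)|/|Z(0)|)=\int_0^Ts$. Given a large number $\rho$, call a path \emph{calm} on $[0,T]$ if
\begin{equation}
\sup|u|\le2\rho,\qquad\sup|W_m|\le1,\qquad\int_0^T|u^\perp|^2\le\rho^{2/3}.\label{calm}
\end{equation}

\stm{Lemma 2} \emph{There is a constant $M\geq1$ such that for every $K$, all $\rho\ge\rho(K)$, all $2/\rho\le T\le K\ln\rho/\rho$, all $h>0$ and every initial state,}
\begin{equation}
\Pr\Big\{\text{calm},\ |Z(T)|\le h\,e^{\lambda|u_m(0)|T}|Z(0)|\Big\}\le\rho^Mh^2+e^{-\rho}.\label{ball}
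\end{equation}

The idea of combining hypoelliptic smoothing with an instability over a time $\ln\rho/\rho$ is taken from \cite{BBCL}. Here we need the exact rate and the exact power of $h$, and the feedback is singular at $Q=1$.

The term $G_m(u)$ involves only $u^\perp$. So on a calm path Eq.~(\ref{apriori}) gives
\begin{equation}
|u_m-u_m(0)|\le C\rho^{2/3},\qquad\int_0^T|u-u_m(0)e_m|=o(1)\quad(\rho\to\infty).\label{frozen}
\end{equation}
It also gives a first time $t_0\le1/\rho$ at which $|y|^2=\tau RQ\le C\rho$; for the passive system take $t_0=0$. Apply Lemma 1(a) at $t_0$ with $H=4\rho$. Until the end of that step $|Z|$ changes by a bounded factor. Restart the clock there, and put $a=u_m(0)$, $A_0=A(ae_m)$.

Compare two calm solutions with the same noise and the same $u(0)$, whose initial values of $B$ differ only in the stretching plane of $A_0$. Mark the second by a tilde, denote differences by $\Delta$, and set
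\[
d(t)=\sup_{t'\le t}\frac{|\Delta Z(t')|}{|\tilde Z(t')|},\qquad
\chi=\sup_te^{-\lambda|a|t}|\Delta Z(t)| .
\]
In the passive system $\Delta u=0$. In the full system we claim that $|\Delta B|\le Cd(t)$ up to time $t$. This is trivial if $d(t)\ge1/2$. Otherwise $|\Delta\ln|Z||\le2d(t)$. Whenever $\Delta\varphi>2d(t)$ we have $Q<\tilde Q$, so $R<\tilde R$ and $\Delta\varphi$ decreases. By symmetry $|\Delta\varphi|\le2d(t)$, and the claim follows.

To estimate $\Delta u$, introduce $v=u-\frac12\nu_pG(B)$. The singular factor $R$ cancels from its equation:
\[
dv_n=\big[G_n(u)-\gamma_nu_n-\tfrac12\nu_p(G'(B)A(u)B)_n\big]dt+\sigma(\delta_{nm}+\delta_{nm'})dW_n .
\]
Thus $\Delta\dot v=G'(ae_m)\Delta v+O(\rho|\Delta B|)+O(\epsilon(t)|\Delta v|)$, where $\int\epsilon=o(1)$ by Eq.~(\ref{frozen}). The group generated by $G'(ae_m)$ is bounded, so $|\Delta u(t)|\le C(1+\rho T)d(t)$.

Equation (\ref{frozen}) also gives $|\tilde Z(t)|\le Ce^{\lambda|a|(t-t')}|\tilde Z(t')|$ for $t'\le t$. Therefore $|\Delta u(t)||\tilde Z(t)|\le C(1+\rho T)\chi e^{\lambda|a|t}$. Insert this in
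\[
\Delta\dot Z=A_0\Delta Z+A(u-ae_m)\Delta Z+A(\Delta u)\tilde Z .
\]
Since $T(1+\rho T)\to0$, Duhamel's formula gives $|e^{-\lambda|a|t}\Delta Z(t)-\Delta Z(0)|=o(1)\chi$. Hence $|\Delta Z(t)|\ge\frac12e^{\lambda|a|t}|\Delta Z(0)|$.

Now fix the future noise, $u(0)$ and $\eta(0)$. By the last inequality, the values of $\zeta(0)/|B(t_0)|$ that lead to the event in Eq.~(\ref{ball}) form a planar set of diameter at most $Ch$. Its area is at most $Ch^2$, and the density bound of Lemma 1(a) proves Lemma 2.

We can now prove Theorem 1. Let $g=s-\lambda|u_m|+\delta|u|+|u^\perp|^2$. Suppose first that $\rho=|u(0)|$ is large, and take $T=K\ln\rho/\rho$ with $\delta K=2M+4$. By It\^o's formula and Eq.~(\ref{apriori}), $\sup|u|/\rho$ has bounded moments. For the same reason $\rho/2\le|u|\le2\rho$ and $|W_m|\le1$ on $[0,T]$, except with probability $Ce^{-c/T}$. On the remaining paths there are two cases. If the path is not calm, then $\int_0^Tg\ge\rho^{2/3}-CK\ln\rho$. If it is calm, Lemma 2 with $h=\rho^{-M}$ gives $\int_0^Tg\ge\ln\rho$, except with probability $2\rho^{-M}$. Since $g\ge-C|u|$, we obtain $\Ex\int_0^Tg\ge0$.

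If instead $|u(0)|$ is bounded, take $T=1$; then $\Ex\int_0^Tg\ge-C$. Join such intervals one after another in the stationary state, and divide by the total time. This gives $\av g\ge-C$.

Stationarity of $\ln Q$ gives $\av s=\av R$, and Eq.~(\ref{energy}) gives $\av{|u^\perp|^2}\le C$. Hence
\begin{equation}
\av R\ge(\lambda-\delta)\av{|u_m|}-C_\delta .\label{lumley}
\end{equation}
This is a form of Lumley's time criterion \cite{Lum}: the nonlinear relaxation rate must keep up with the stretching. Finally $R^2Q=R(R-1/\tau)\ge(R-1/\tau)^2$, so the energy balance implies $2\sigma^2\ge\gamma\av{|u_m|}^2+\nu_p(\av R-1/\tau)^2$. Together with Eq.~(\ref{lumley}) this proves Eq.~(\ref{supp}), after renaming $\delta$.

The second effect is the change in the pdf. From now on $\nu_p>0$ is fixed, and constants may depend on it. Define
\begin{equation}
S_p(U)=\frac1{\sigma^2}\int_0^U\Big(\gamma r+\sqrt{\gamma^2r^2+2p\lambda\sigma^2r}\Big)dr,\qquad I(U)=S_2(U).\label{rate}
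\end{equation}

\stm{Theorem 2} \emph{There is a time $\tau_0$, independent of $\nu_p$ and $\gamma$, such that for $\tau>\tau_0$, $\nu_p>0$ and $0\le\gamma\le\bar\gamma$ the model has exactly one stationary state with $Q>0$. All moments of its energy are bounded uniformly in $\gamma$, and}
\begin{equation}
\lim_{U\to\infty}\frac{-\ln\Pr\{|u_m|>U\}}{I(U)}=1\qquad\text{\emph{uniformly in }}\gamma\in[0,\bar\gamma].\label{tail}
\end{equation}

The limiting forms of the rate function are
\begin{equation}
I(U)\simeq\frac{4\sqrt\lambda}{3\sigma}\,U^{3/2}\quad\Big(U\ll\frac{\lambda\sigma^2}{\gamma^2}\Big),\qquad
I(U)\simeq\frac{\gamma U^2}{\sigma^2}\quad\Big(U\gg\frac{\lambda\sigma^2}{\gamma^2}\Big).\label{limits}
\end{equation}
For $\gamma=0$ the first form holds for all $U$. The picture behind the proof is that a large velocity builds up while the polymers fail to stretch. Keeping both components of $\zeta$ small has probability $\exp(-2\lambda\int|u_m|dt)$, which favors a fast rise. The noise favors a slow rise, and $I$ is the cost of the best compromise.

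For the upper bound we must exclude a cheaper route, in which $B$ first becomes exponentially small. Following the use of negative moments near an invariant subspace \cite{Bax} (see also \cite{CZH}), we set
\[
V=e^{S_p(\rho)}/Q,\qquad\rho=\sqrt{1+2E},\qquad1\le p<2 .
\]

\stm{Lemma 3} \emph{For the full and the passive system there are $t_*>0$ and $\rho_*$ such that $\Ex V(t_*)\le V(0)/2$ if $\rho(0)\ge\rho_*$. Where $\rho(0)$ is bounded, $\Ex V(t)\le CV(0)$ for $t\le t_*$.}

\medskip
Write $\rho$ for the initial value and $\rho_t$ for later values. The derivative of $S_p$ with respect to $E$ is $\theta=S_p'(\rho)/\rho$. It is bounded and decreasing, and it satisfies $\theta\ge c\rho^{-1/2}$ and $\frac12\sigma^2\theta^2-\gamma\theta=p\lambda/\rho$. By concavity, $S_p(\rho_t)-S_p(\rho)\le\theta[E(t)-E(0)]$. Girsanov's theorem and Eq.~(\ref{energy}) give
\begin{equation}
\frac{\Ex V(t)}{V(0)}\le\Ex^\theta Y,\qquad Y=\frac{Q(0)}{Q(t)}\exp\int_0^tf .\label{tilt}
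\end{equation}
Here $\Ex^\theta$ refers to the same model with $\gamma_m$ and $\gamma_{m'}$ lowered by $\theta\sigma^2$. The function $f$ is $\theta$ times the drift of $E$, plus $\frac12\theta^2\sigma^2(|u_m|^2+|u_{m'}|^2)$. Always $f\le C\rho_t^2$. For large $\rho$, the condition $\bar\gamma<\gamma_{m'}$ gives
\begin{equation}
f\le p\lambda\rho_t^2/\rho-c\rho^{-1/2}D+C,\qquad D=|u^\perp|^2+R^2Q .\label{f}
\end{equation}

Under $\Ex^\theta$ we have $d\rho_t=[O(\rho_t)-\nu_pR^2Q/\rho_t]dt+dn_t$, where the martingale $n_t$ has variance rate at most $\sigma^2$. So $\rho_t\le e^{Ct}(\rho+n_*)$, where $n_*=\sup_{t\le t_*}|n_t|$ satisfies $\Pr\{n_*>x\}\le2e^{-x^2/2\sigma^2t_*}$. With Eq.~(\ref{apriori}), this proves the second assertion for small $t_*$. It also shows that $\Ex^\theta Y^2\le e^{C\rho}$ for large $\rho$.

Choose $\delta>0$ with $p(1+\delta)^2<2(1-2\delta)$, and take $t_*$ small compared with $\delta$. A path can leave the band $|\rho_t-\rho|\le\delta\rho$ only if $n_*>\delta\rho/4$ or $\int D\ge c\rho^2$. Paths of the first kind contribute at most $e^{C\rho-c\rho^2}$ to $\Ex^\theta Y$, by the Cauchy--Schwarz inequality. The other exiting paths contribute at most $e^{C\rho-c\rho^{3/2}}$, by Eq.~(\ref{f}).

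For paths inside the band, divide $[0,t_*]$ into equal intervals of length $T\in[K\ln\rho/\rho,2K\ln\rho/\rho]$. Then $Y$ factorizes, and each factor is at most $\rho^{CK}$. Consider one interval, conditioned on its initial state. If $\int D>\rho^{2/3}$, the factor is at most $\rho^{CK}e^{-c\rho^{1/6}}$. The event $\sup|W_m|>1$ has probability at most $Ce^{-c/T}$. Both contributions vanish as $\rho\to\infty$.

In the remaining case the path is calm. Moreover $\int R\le1$, because $R\le2/\tau+\sqrt{2D}$. At some instant $D\le\rho^{5/3}$, so that almost all the energy is in shell $m$. By Eq.~(\ref{frozen}), $|u_m(0)|\ge(1-2\delta)\rho$. Lemma 2 now bounds the probability of this case, jointly with $Q(0)/Q(T)>x$, by
\[
C\rho^Me^{-2\lambda(1-2\delta)\rho T}/x+e^{-\rho}.
\]
Integrate the smaller of this bound and $1$ over $0<x\le\rho^{CK}$. The mean factor is at most
\[
\rho^{M+1}\exp\big\{-[2(1-2\delta)-p(1+\delta)^2]\lambda\rho T\big\}+o(1).
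\]
Since $M$ does not depend on $K$, this is below $1/4$ for large $K$ and then large $\rho$. The Markov property completes the proof of Lemma 3.

It remains to control small $Q$ in the region $\mathcal K=\{\rho\le\rho_*\}$. This is the only place where $\tau$ must be large.

\stm{Lemma 4} \emph{There is $c_0>0$ such that the passive system satisfies $\Ex[Q(0)/Q(t)]\le Ce^{-c_0t}$ for $u(0)$ in any bounded set.}

\medskip
We first show that $\Ex[Q(0)/Q(t)]^2\le C$ for $t\ge1$. The propagator $\mathcal M$ of $\dot B=A(u)B$ preserves volume, because $A$ is traceless. The real dimension exceeds four, so by rearrangement $\int_{|B|\le2}|\mathcal MB|^{-4}dB\le C$ for every such $\mathcal M$. Apply Lemma 1(a) repeatedly, with $H,H+1,\dots$, until the exceptional event does not occur. This takes less than unit time. Failing $k$ times has probability at most $e^{-k^2/2}$ and reduces $|B|$ by at most $2^k$. After the successful attempt, the propagator depends only on $u$ and the future noise. The moment is therefore at most $C\sum_ke^{-k^2/2}16^k(H+k)^M<\infty$.

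Take $p=1$ and observe the process at the times $jt_*$, indexed by $j$. By Lemma 1(b), each step starting in $\mathcal K$ can be realized as follows. With a fixed positive probability, $(u,B/|B|)$ is drawn from a fixed law and $\ln Q$ receives an independent increment, uniform on $[0,1]$. These increments do not affect the later motion of $(u,B/|B|)$. A sum of $l$ of them has density at most $C/\sqrt l$. Hence, for $L\ge1$, the probability of having at least $k$ visits to $\mathcal K$ before step $j$, together with $|\ln(Q_j/Q_0)|\le L$, is at most $CL/\sqrt k$. By Lemma 3, paths with fewer than $k$ visits contribute at most $C^k2^{-j}V_0$ to $\Ex V_j$. Since $V\ge1/Q$, the second moment bound gives
\[
\Ex[Q_0/Q_j]\le Ce^{-L}+CLe^L/\sqrt k+C^k2^{-j}.
\]
So $\Ex[Q_0/Q_j]\to0$, uniformly on $\mathcal K$ and in $\gamma$. Lemma 3 also implies
\begin{equation}
\Ex V_n\le2^{-n}V_0+C\sum_{j<n}2^{j-n}\,\Ex[1/Q_j].\label{conv}
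\end{equation}
Thus $\Ex V_n\le V_0/2$ on $\mathcal K$ for some $n$, while $\Ex V_1\le V_0/2$ outside $\mathcal K$. By induction $\Ex V_j\le C2^{-j/n}V_0$. The second part of Lemma 3 covers intermediate times, and Lemma 4 follows.

Return to the full system, with any $p\in[1,2)$, and let $\tau>\tau_0\equiv2/c_0$. Let $Q_0\to0$ within $\mathcal K$. Then $\Ex[Q_0/Q_j]$ tends uniformly to its passive value times $e^{2jt_*/\tau}$. Indeed, solutions depend continuously on $\beta$, and Eq.~(\ref{apriori}) supplies uniform integrability. By Lemma 4 and Eq.~(\ref{conv}), there is $n$ such that $\Ex V_n\le V_0/2$ on $\mathcal K$ when $Q_0$ is small. On the rest of $\mathcal K$ the function $V$ is bounded. So $\Ex V_n\le V_0/2+C$ on all of $\mathcal K$, and the same induction gives $\Ex V_j\le C2^{-j/n}V_0+C$.

The sets $\{V\le C\}$ are compact in the state space. A stationary state therefore exists. It is unique by Lemma 1(b), and
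\begin{equation}
\av{e^{S_p(\rho)}/Q}\le C_p\qquad(1\le p<2).\label{moment}
\end{equation}
Since $|u_m|\le\rho$ and $S_p\ge\sqrt{p/2}\,I$, we obtain the moment bounds and the upper bound on the probability in Eq.~(\ref{tail}).

For the lower bound we construct a burst. Fix a small $\delta$, and then $r_1$ large depending on $\delta$. Constants written without a subscript are independent of both. Let $r(t)$ solve
\[
\dot r=\sqrt{\gamma^2r^2+4\lambda\sigma^2r},\qquad r(0)=r_1,
\]
up to the time $t_U$ at which $r=U_1\equiv U/(1-2\delta)$. Note that $r\ge r_1+\lambda\sigma^2t^2$. Put $\Lambda=\int_0^{t_U}r\,dt$ and $\mathcal A=\int_0^{t_U}(\dot r+\gamma r)^2dt/2\sigma^2$. Substituting $2\lambda r=(\dot r^2-\gamma^2r^2)/2\sigma^2$ gives
\begin{equation}
\mathcal A+2\lambda\Lambda=I(U_1)-I(r_1).\label{action}
\end{equation}
Let $u^S$ be the Sabra solution, started with $|u^S(0)-r_1e_m|\le1/r_1$. Let $\mathcal G$ be the event that $|u^S-re_m|\le\delta r$ on $[0,t_U]$. We claim that for large $U$
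\begin{equation}
\Pr\mathcal G\ge\exp[-\mathcal A-C\delta I(U_1)].\label{G}
\end{equation}

Split $(u^S)^\perp$ into its part $x$ on the shells $m\pm1,m\pm2$ and the remainder $z$. On the $x$-space, $J$ is tridiagonal with simple nonzero eigenvalues $i\omega_j$. A left eigenvector that vanished at $m'$ would vanish at the adjacent end of the chain, and then everywhere. So we can normalize the left eigenvectors by $\ell_j(e_{m'})=1$, and define $Fx=-e_{m'}\sum_j\ell_j(x)$. The eigenvalues of $J+\delta F$ are $i\omega_j-\delta+O(\delta^2)$. Let $L(x)$ be the squared norm in its eigenbasis, which is comparable to $|x|^2$ uniformly in $\delta$.

Add the control $(\dot r+\gamma r)e_m+\delta rFx$ to the drift. Stop when $|u^S_m-r|=\delta^2r$, or $|x|=r^{-1/4}$, or $|z|=1$. No triad contains both shell $m$ and a shell of $z$, and the triads within $z$ conserve $|z|^2$. Until the stopping time we therefore have
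\begin{gather*}
\frac{d|z|}{dt}\le-c|z|+C|x|(|x|+|z|),\qquad
|u^S_m-r|\le1+Ct+2\sigma\sup_{t'\le t}|W_m(t')|,\\
dL\le(C-\delta rL)\,dt+dn_t,
\end{gather*}
where the martingale $n_t$ now has variance rate at most $CL$. The first inequality keeps $|z|$ below $1$. The second keeps $|u^S_m-r|$ below $\delta^2r$, with probability tending to one as $r_1\to\infty$. By the third, the drift of $r^2L^4$ is at most $C_\delta/r$. So $|x|$ reaches $r^{-1/4}$ with probability at most $C_\delta r_1^{-1/2}$.

The third inequality, applied to $rL$, also gives $\Ex\int\delta^2r^2|x|^2dt\le C\delta(1+\Lambda)$. The two parts of the control act on different shells, so their Girsanov costs add. We apply Markov's inequality to the feedback cost and Chebyshev's inequality to the stochastic integral. With controlled probability at least $1/2$, there is no stopping and the logarithm of the Girsanov density is at most $\mathcal A+C\delta(1+\Lambda)+C\sqrt{1+\mathcal A+\Lambda}$. This proves Eq.~(\ref{G}).

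Now fix a noise path in $\mathcal G$ and add the polymers, keeping the same $u(0)$. Use Euclidean norms in which $J$ is antisymmetric and $A(e_m)$ does not expand $\eta$. Take $\beta\le|\eta(0)|\le2\beta$. As long as $Q\le1/2$ and $|u-u^S|\le1$,
\begin{equation}
\frac{d|\zeta|}{dt}\ge\lambda r|\zeta|-C\delta r|B|,\qquad
\frac{d|\eta|}{dt}\le C\delta r|B|,\qquad
\frac{d|u-u^S|}{dt}\le C\delta r|u-u^S|+CQ .\label{cone}
\end{equation}
Choose $\beta=c\,e^{-C\delta\Lambda}$ with $c$ small and $C$ large. By Gronwall's inequality, $Q\le1/4$ and $|u-u^S|\le1/2$ for as long as the solution stays in the cone $|\zeta|\le|\eta|$, up to time $t_U$.

By Eq.~(\ref{cone}), solutions cross the boundary of this cone transversally and outwards. Suppose that every $\zeta(0)$ in the disc $|\zeta(0)|\le|\eta(0)|$ reached the boundary by time $t_U$. The direction of $\zeta$ at the exit would then define a continuous retraction of the disc onto its rim, which is impossible. (This is Wa\.zewski's argument.) Hence some initial value $\zeta_*$ stays in the cone.

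The distance between this solution and a neighboring one grows at a rate at most $(\lambda+C\delta)r$. So every $\zeta(0)$ in the disc
\begin{equation}
|\zeta(0)-\zeta_*|\le c\beta\,e^{-(\lambda+C\delta)\Lambda}\label{disc}
\end{equation}
gives $Q\le1/2$ and $|u-u^S|\le1$ up to time $t_U$. For these initial values $|u_m(t_U)|>U$.

Finally we need the stationary weight of such initial data. By Eq.~(\ref{moment}), a fixed compact set has probability at least $1/2$. By Lemma 1(b), halving the scale of $y$ in unit time, with $|u|\le1$ at both ends, costs a fixed factor. Therefore the set $|u|\le1$, $\beta\le|y|\le2\beta$ has stationary probability at least $c\beta^C$. One more application of Lemma 1(b) bounds the density of $(u,B/\beta)$ below by $c_\delta\beta^C$ on all the initial data used above. We integrate first over the disc (\ref{disc}), and then over the noise, $u(0)$ and $\eta(0)$. Equations (\ref{action}) and (\ref{G}) give
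\[
\Pr\{|u_m|>U\}\ge c_\delta\exp[-\mathcal A-2\lambda\Lambda-C\delta I(U_1)]\ge c_\delta\exp[-(1+C\delta)I(U_1)] .
\]
Since $I(U_1)\le(1-2\delta)^{-2}I(U)$ and $\delta$ is arbitrary, Theorem 2 is proved.

The same estimates give the Newtonian tail. For $\nu_p=0$ and fixed $\gamma>0$, Eq.~(\ref{energy}) shows that $\av{e^{\theta E}}$ is finite for $\theta<2\gamma/\sigma^2$. Equation (\ref{G}) gives the matching lower bound, so the tail is $\exp[-(1+o(1))\gamma U^2/\sigma^2]$. At weak friction on the largest scale, the polymers thus shrink the core of the pdf and leave its far tail unchanged to leading order. The $3/2$ law joins the two. Ref.~\cite{BHP} traced the heavy tails to roughly log-normal fluctuations of $Q$. In the present setting the tail is realized by bursts in which the polymers stay coiled. The distribution of small $Q$ is algebraic: Eq.~(\ref{moment}) and the halving argument give $cq^C\le\Pr\{Q<q\}\le Cq$.

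The exponents $2$ and $3/2$ lie within the error bars of the fits in \cite{BHP}, but this agreement is only suggestive. Our constants are uniform in the damping of one shell, with the others held fixed. The law $\gamma_n=\nu k_n^4+\mu k_n^{-4}$ of \cite{BHP} is allowed, with $m$ the less damped of the forced shells, but it does not let $\gamma_m$ tend to zero alone. We make no claim about constant-power forcing, infinitely many shells, or the hydrodynamic equations.

To summarize, one stretching rate $\lambda$, obtained from a quadratic equation, controls both effects of polymers on a weakly damped shell of the SabraP model. The mean amplitude is bounded as if the friction were $\gamma+\lambda^2\nu_p$. The tail is given by Eqs.~(\ref{rate}) and (\ref{tail}), and without friction it is $\exp[-(1+o(1))\,4\sqrt\lambda\,U^{3/2}/3\sigma]$ at every concentration and every sufficiently long relaxation time.

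\end{document}
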